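# Eigenvalue asymptotics of structured matrix polynomials: from optimal assignments to blossoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Bapat and Gaubert showed that optimal assignment problems give the first-order asymptotics of the eigenvalues of a perturbed matrix polynomial, provided the leading coefficients of its entries are generic and independent. Their formula can fail for every member of a structured family, for instance a family of Hamiltonian matrices. We extend their theorem to families in which entries in transposed positions share parameters, with arbitrary polynomial multipliers. The generic exponents are the corners of a cycle-cover function, for which we prove a min–max theorem. The leading coefficients are the eigenvalues of an auxiliary matrix polynomial built from Pfaffians. For the classical structures, the exponents are computable in deterministic polynomial time. We also prove a converse that needs no genericity.

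## 1. Introduction

### Known results

Let $\mathcal A_\epsilon=\sum_{k=0}^d X^k\mathcal A_{\epsilon,k}$ be an $n\times n$ matrix polynomial with
$$(\mathcal A_{\epsilon,k})_{ij}=\big((a_k)_{ij}+o(1)\big)\,\epsilon^{(A_k)_{ij}}\qquad(\epsilon\to0^+).$$
Its eigenvalues are the roots of its determinant, counted with multiplicity. It is *regular* if this determinant is not the zero polynomial.

Let $\hat P_A(\gamma)$ be the value of the optimal assignment problem with costs $\min_k((A_k)_{ij}+k\gamma)$. Akian, Bapat and Gaubert [1] attach an auxiliary matrix polynomial $a^{(\gamma)}$ to each corner $\gamma$ of $\hat P_A$, using an optimal dual solution (a *Hungarian pair*). Their theorem has two parts.

- If $a^{(\gamma)}$ is regular, its nonzero eigenvalues $\lambda$ give the eigenvalues of $\mathcal A_\epsilon$ equivalent to $\lambda\epsilon^\gamma$.
- If the $(a_k)_{ij}$ are generic, the number of these eigenvalues is the multiplicity of the corner.

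The proofs appear in [2], together with majorization inequalities for nongeneric coefficients. To my knowledge, [2] is the best general result based on first-order data.

Murota [10] computes Puiseux expansions of eigenvalues from complete expansions of the entries. In [11] he uses nonbipartite matching to compute the degree of a skew-symmetric determinant. Structured perturbation theory, such as [5, 9], treats perturbations of a fixed matrix or pencil that have a single order or low rank, rather than arbitrary entrywise exponents.

The genericity hypothesis of [1, 2] can exclude a whole structured family. Consider
$$
\begin{pmatrix}0&t_1&t_2&-X\\ t_1&\epsilon t_3&-X&0\\ t_2&X&0&0\\ X&0&0&t_4\end{pmatrix}.\tag{1}
$$
This is $G-XJ$ with $G$ symmetric and $J$ skew-symmetric, so it is the eigenproblem of the Hamiltonian matrix $J^{-1}G$. Here $\hat P_A(\gamma)=\min(4\gamma,\gamma,1)$, which predicts three eigenvalues of order $1$ and one of order $\epsilon$. But the determinant is $X^4-\epsilon t_2^2t_3t_4$. For all nonzero $t_i$, all four eigenvalues have order $\epsilon^{1/4}$.

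### What is new

Theorem 1 proves both parts of the theorem of [1, 2] for families with ties between transposed entries, with the correct replacements for $\hat P_A$, the Hungarian pair and $a^{(\gamma)}$. Without ties it reduces to their theorem. It also covers symmetric, skew-symmetric, T-even, T-odd, T-palindromic, T-antipalindromic, Hamiltonian and skew-Hamiltonian problems. The exponents and the sparsity pattern are arbitrary, and unstructured terms may be added.

The main step is a min–max theorem for the valuation of the determinant of a tied family. Its proof uses several known ideas:

- the cancellation of odd cycles in skew-symmetric determinants [16, 4];
- Edmonds' blossoms [6];
- Pap's stepwise augmentation [12];
- the primal–dual theory of weighted even factors [8, 14].

The weighted algorithms in this literature do not cover our problem. They forbid all odd cycles [8, 14], or forbid cycles by vertex set [15] or by length [13]. For arbitrary forbidden odd cycles in an undirected graph, [3] treats the unweighted problem and [13] gives an implicit polyhedral description. Here cancellation depends on a product of coefficients around the cycle. It can be partial, and the two directions of an edge can have different costs.

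## 2. The theorem

### Tied families

Let $\Lambda$ be the ring of finite sums $\sum c\,\epsilon^wX^k$ with $c\in\mathbb C$, $w\in\mathbb R$ and $k\in\mathbb Z_{\ge0}$. Let $L$ be its fraction field. Take a graph on $\{1,\dots,n\}$ with finite edge set $\mathcal E$, allowing loops and parallel edges. An edge $e$ has ordered ends $(i_e,j_e)$ and its own indeterminate $t_e$. A *tied family* is
$$
\mathcal A(t;\epsilon,X)=\sum_{e\in\mathcal E}t_e\,\big(p_eE_{i_ej_e}+q_eE_{j_ei_e}\big).\tag{2}
$$
Here the $E_{ij}$ are matrix units, $p_e,q_e\in\Lambda$ are arbitrary of degree at most $d$ in $X$, and $q_e=0$ for loops.

A *realization with leading coefficients* $a\in\mathbb C^{\mathcal E}$ is a matrix polynomial $\mathcal A_\epsilon(X)=\mathcal A(t(\epsilon);\epsilon,X)$, where $t(\epsilon)$ is any function tending to $a$.

The classical structures have $p_e=\epsilon^wX^k$, with $w$ and $k$ depending on $e$, and the following $q_e$.

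| Structure | $\mathcal A(X)^{\mathsf T}$ | $q_e$ |
|---|---|---|
| none, as in [1, 2] | unrestricted | $0$ |
| symmetric, skew-symmetric | $\pm\mathcal A(X)$ | $\pm\epsilon^wX^k$ |
| T-even, T-odd | $\pm\mathcal A(-X)$ | $\pm\epsilon^w(-X)^k$ |
| T-palindromic, T-antipalindromic | $\pm X^d\mathcal A(1/X)$ | $\pm\epsilon^wX^{d-k}$ |

In a diagonal position, the two coefficients are added to form one loop coefficient.

For $f\in\Lambda[t]$, let $v(f)$ be the least exponent of $\epsilon$ in $f$, with $v(0)=\infty$. This valuation extends to $L(t)$. If $v(f)\ge0$, write $\bar f\in\mathbb C(t,X)$ for the *residue* of $f$, its value at $\epsilon=0$. A *unit* is an element of valuation $0$.

### The cycle-cover function

Fix $\gamma\in\mathbb R$ and put $M=\mathcal A(t;\epsilon,\epsilon^\gamma X)$. This matrix again has the form (2).

In any matrix of that form, a non-loop edge gives two opposite arcs $u,u^*$, with coefficients $c_u=p_e$ and $c_{u^*}=q_e$. A loop gives one arc. A directed cycle is a loop, a *digon* $\{u,u^*\}$, or a *proper* cycle, which uses at least two distinct edges. Let $\pi(C)$ be the product of the coefficients on $C$, and let $C^*$ be the reverse of $C$. Put
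$$
\alpha(C)=\begin{cases}\pi(C)&\text{for a loop or a digon,}\\ \pi(C)+\pi(C^*)&\text{for a proper cycle.}\end{cases}
$$
The *cost* of $C$ is $v(\alpha(C))$. Define $\Phi(\gamma)$ as the least total cost, in $M$, of a cover of the vertices by disjoint directed cycles.

Two covers give the same monomial in $t$ exactly when they differ by reversing proper cycles. The coefficient of this monomial in $\det M$ is therefore $\pm\prod_C\alpha(C)$. Writing $\det\mathcal A=\sum_kD_k(t;\epsilon)X^k$, we obtain
$$
\Phi(\gamma)=v(\det M)=\min_k\big(v(D_k)+k\gamma\big).\tag{3}
$$
We assume $\det\mathcal A\ne0$, since otherwise every realization is singular. Then $\Phi$ is finite, concave and piecewise affine.

### Blossom scalings

A *blossom scaling* of $M$ consists of:

- vectors $U,V\in\mathbb R^n$ and units $\sigma_1,\dots,\sigma_n\in L$;
- a family $\mathcal B$ of vertex sets of odd size at least $3$, called *blossoms*, any two of which are nested or disjoint;
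- numbers $y_S\ge0$ for $S\in\mathcal B$.

With
$$
N=\operatorname{diag}(\sigma_i\epsilon^{-U_i})\,M\,\operatorname{diag}(\epsilon^{-V_j}),\qquad h_{ij}=\sum_{S\in\mathcal B:\ i,j\in S}y_S,
$$
these data must satisfy
$$
v(N_{ij})\ge-h_{ij},\qquad v(N_{ij}+N_{ji})\ge0\qquad\text{for all }i,j.\tag{4}
$$
Thus $N$ may diverge inside blossoms, but only in its skew-symmetric part. The *value* of the scaling is
$$
\Psi=\sum_i(U_i+V_i)-Y,\qquad Y=\sum_{S\in\mathcal B}y_S(|S|-1).
$$
A *node* is a blossom or a singleton. The maximal nodes are called *blocks*. They partition the vertices.

### The auxiliary matrix polynomial

Discard the blossoms with $y_S=0$. Put $K_{ij}=(N_{ij}-N_{ji})/2$ if $i,j$ lie in the same block, and $K_{ij}=0$ otherwise. Put $Z=N-K$. By (4), we can define
$$z_{ij}=\overline{Z_{ij}},\qquad \kappa_{ij}=\overline{\epsilon^{h_{ij}}K_{ij}}.$$

Let $i$ be the $\nu$-th element of a block $S$. Expand the Pfaffian of $\kappa$ on $S\setminus\{i\}$ as a sum over perfect matchings. Keep only the matchings with exactly $(|S'|-1)/2$ pairs inside each blossom $S'\subseteq S$. Let $\rho_i$ be $(-1)^{\nu-1}$ times the resulting sum. For a singleton block, $\rho_i=1$.

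Define a matrix indexed by the blocks:
$$
b_{ST}=\bar\sigma_S^{-1}\sum_{i\in S,\ j\in T}\rho_i\,z_{ij}\,\rho_j,\qquad \sigma_S=\prod_{i\in S}\sigma_i.\tag{5}
$$
By Lemma 3, a diagonal similarity over $\mathbb C(X)$ makes its entries polynomials in $t$ and $X$. We call the result the *auxiliary matrix polynomial* $b(t;X)$.

**Theorem 1.** Let $\mathcal A$ be a tied family with $\det\mathcal A\neq0$, and let $\gamma\in\mathbb R$.

**(a) Min–max.** $\Phi(\gamma)$ is the maximum value of a blossom scaling. A scaling is optimal if and only if $\det b(t;X)\neq0$, and all optimal scalings give the same determinant.

In (b)–(d), $b$ comes from an optimal scaling at $\gamma$.

**(b) Asymptotics.** Suppose $b(a;X)$ is regular, with nonzero eigenvalues $\lambda_1,\dots,\lambda_{m_\gamma}$ and with $0$ as an eigenvalue of multiplicity $m'_\gamma$. Then every realization with leading coefficients $a$ is regular for small $\epsilon$. It has $m_\gamma$ eigenvalues $\mathcal L_{\epsilon,i}\sim\lambda_i\epsilon^\gamma$ and exactly $m'_\gamma$ eigenvalues that are $o(\epsilon^\gamma)$. All its other eigenvalues satisfy $|\epsilon^{-\gamma}\mathcal L_\epsilon|\to\infty$.

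**(c) Genericity within the structure.** There is a nonempty Zariski open set $\Omega\subseteq\mathbb C^{\mathcal E}$, independent of $\gamma$, such that for $a\in\Omega$ the matrix polynomial $b(a;X)$ is regular and
$$m_\gamma=\Phi'(\gamma^-)-\Phi'(\gamma^+),\qquad m'_\gamma=\Phi'(\gamma^+).$$
For such $a$, applying (b) at the corners of $\Phi$ gives an equivalent of every nonzero eigenvalue.

Moreover, let $\mathcal E_0\subseteq\mathcal E$ be a subgraph in which each component is a tree or has a single cycle, of odd length. If the $a_e$ with $e\in\mathcal E_0$ are fixed at any nonzero values, then $a\in\Omega$ for generic values of the other coordinates.

**(d) Converse.** For every $a\in\mathbb C^{\mathcal E}$ and $\lambda\in\mathbb C$, we have $\det b(a;\lambda)=0$ if and only if some realization with leading coefficients $a$ satisfies $\det\mathcal A_\epsilon(\mathcal L_\epsilon)=0$ for small $\epsilon$, for some $\mathcal L_\epsilon$ with $\epsilon^{-\gamma}\mathcal L_\epsilon\to\lambda$.

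**(e) Computation.** An optimal scaling can be found deterministically with $O(n^3(n+|\mathcal E|))$ operations. These are field operations and evaluations of $v$ in $L$, and additions and comparisons in $\mathbb R$. Suppose every edge has one of the types in the table, the exponents $w$ are rationals given in binary, and $d$ is given in unary. Then all corners of $\Phi$, their multiplicities and optimal scalings at them are computable in polynomial time.

The last part of (c) allows a fixed term $-X\,\mathrm{id}$ or $-XJ$, whose graph is a set of disjoint loops or a perfect matching. It therefore covers ordinary, Hamiltonian and skew-Hamiltonian matrix eigenproblems. Ties between non-transposed positions, such as Toeplitz structure, are not covered.

**Recovering [1, 2].** If all $q_e=0$, then $\Phi=\hat P_A$. The optimal scalings with $\mathcal B=\emptyset$ and $\sigma_i=1$ are exactly the Hungarian pairs. For them, $b(a;X)$ is the pencil $a^{(\gamma)}$ built from the saturation graph. The variant of [1] built from optimal assignments has the same determinant, because the extra saturated arcs lie in no saturated assignment.

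For the other structures in the table, a Hungarian pair is still a blossom scaling. By (a), $a^{(\gamma)}$ can be regular only if that scaling is optimal. So (b) applies whenever the regularity hypothesis of [1, 2] holds.

**The example.** For (1), $\Phi(\gamma)=\min(4\gamma,1)$. At $\gamma=1/4$, take
$$U=V=(\tfrac14,\tfrac12,\tfrac12,0),\qquad \sigma=(-1,1,1,1),$$
and the single blossom $\{1,2,3\}$ with $y=3/4$. The value is $1$, whereas a Hungarian pair has value $1/4$. We get $(\rho_1,\rho_2,\rho_3)=(-X,t_2,-t_1)$ and
$$
b=\begin{pmatrix}-t_2^2t_3&X^2\\-X^2&t_4\end{pmatrix},\qquad \det b=X^4-t_2^2t_3t_4 .
$$

## 3. The leading term of the determinant

**Lemma 2.** If a matrix $N$ over $L(t)$ satisfies (4), every minor of $N$ has valuation at least $-Y$.

*Proof.* Write $N=K+Z$ as above. Then $K$ is skew-symmetric, $v(K_{ij})\ge-h_{ij}$ and $v(Z_{ij})\ge0$. Expand the minor over bijections from its rows to its columns. View each bijection as a set of arcs, and choose $K$ or $Z$ on each arc. Loops labelled $K$ contribute zero.

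Suppose a term contains an odd directed cycle of $K$-arcs. Among such cycles, reverse the one containing the smallest vertex. This changes the bijection by an even permutation and negates the product of the entries. Hence these terms cancel in pairs.

In a remaining term, at most $|S|-1$ of the $K$-arcs lie inside a blossom $S$. Otherwise they would cover the odd set $S$ by cycles, one of which would be odd. So the term has valuation at least $-\sum_Sy_S(|S|-1)$. ∎

**Lemma 3.** Every blossom scaling satisfies $v(\det M)\ge\Psi$ and
$$
\overline{\epsilon^{-\Psi}\det M}=\det b.\tag{6}
$$
The matrix (5) is diagonally similar over $\mathbb C(X)$ to a matrix over $\mathbb C[t,X]$.

*Proof.* We have $\epsilon^Y\det N=(\prod_i\sigma_i)\,\epsilon^{-\Psi}\det M$, so the inequality follows from Lemma 2.

Renumber the vertices so that the blocks are intervals, keeping the order within each block. For a block $S$, let $Y_S$ be the part of $Y$ coming from blossoms contained in $S$.

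If the block $S$ is a blossom, then $\epsilon^{y_S}K[S,S]$ satisfies (4) for the blossoms properly contained in $S$. By Lemma 2, a minor of $K[S,S]$ of order $|S|-c$ has valuation at least
$$
-Y_S+(c-1)y_S.\tag{7}
$$

Now use the expansion
$$
\det(K+Z)=\sum_{|I|=|J|}(-1)^{\sum I+\sum J}\det Z[I,J]\,\det K[I^c,J^c].
$$
The matrix $K$ is block diagonal, with skew-symmetric blocks of odd order. So a term vanishes unless $|I\cap S|=|J\cap S|\ge1$ for every block $S$. By (7) and $y_S>0$, a term has valuation greater than $-Y$ if one of these intersections has two or more elements. Only the terms where $I$ and $J$ meet each block exactly once contribute to the residue.

For the $\nu$-th element $i$ of $S$, let $r_i$ be $(-1)^{\nu-1}$ times the Pfaffian of $K$ on $S\setminus\{i\}$. By the classical formula for the adjugate of a skew-symmetric matrix of odd order, the $(i,j)$ cofactor of $K[S,S]$ is $r_ir_j$. By multilinearity, the contributing terms therefore sum to
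$$
\det\Big(\sum_{i\in S,\ j\in T}r_iZ_{ij}r_j\Big)_{S,T}.
$$
A matching has at most $(|S'|-1)/2$ pairs inside a blossom $S'$. Hence $v(r_i)\ge-Y_S/2$, and the residue of $\epsilon^{Y_S/2}r_i$ is $\rho_i$. This proves (6).

For the last claim, put $\ell_i=\bar\sigma_i\rho_i/\bar\sigma_S$ for $i\in S$. By (7), the $(i,j)$ cofactor of $N[S,S]$, multiplied by $\epsilon^{Y_S}$, has residue $\rho_i\rho_j$. Thus, for $i,j\in S$, the product $\ell_i\rho_j$ is the residue of a power of $\epsilon$ times a cofactor of $M[S,S]$. It therefore lies in $\mathbb C[t,X]$.

Choose a nonzero $g_S\in\mathbb C(X)$ such that the coefficients in $t$ of the $\rho_j/g_S$, $j\in S$, are polynomials in $X$ with greatest common divisor $1$. If $\rho$ vanishes on $S$, take $g_S=1$. By Gauss's lemma, $g_S\ell_i\in\mathbb C[t,X]$. For $S\ne T$,
$$
g_S\,b_{ST}\,g_T^{-1}=\sum_{i\in S,\ j\in T}(g_S\ell_i)\,(z_{ij}/\bar\sigma_i)\,(\rho_j/g_T).
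$$
This is a polynomial, since $z_{ij}/\bar\sigma_i$ is the residue of $\epsilon^{-U_i-V_j}M_{ij}$. Finally, $b_{SS}$ is a polynomial by (6) applied to $M[S,S]$. ∎

## 4. Construction of an optimal scaling

**Proposition 4.** Let $M$ have the form (2), with $p_e,q_e\in L$. In $O(n^3(n+|\mathcal E|))$ operations, one can either detect that $\det M=0$, or find a blossom scaling and a cycle cover whose value and cost are equal.

Throughout this section, $p_e$, $q_e$ and $c_u$ denote coefficients of the current *scaled* matrix $N$. Blossoms with $y_S=0$ are kept. Put $h_e=h_{i_ej_e}$, and call $s_e=v(p_e+q_e)$ the *slack* of $e$. Since the $t_e$ are independent, (4) is equivalent to
$$
v(p_e)\ge-h_e,\qquad v(q_e)\ge-h_e,\qquad s_e\ge0\qquad(e\in\mathcal E).\tag{8}
$$

### 4.1 States

The *children* of a blossom are the maximal nodes properly contained in it. A *rim* of the blossom is a cycle through all its children, with one edge of $\mathcal E$ joining each consecutive pair. Its length is odd and at least $3$. We require:

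- **(R1)** every rim edge satisfies $v(p_e)=v(q_e)=-h_e<s_e$;
- **(R2)** all but at most one of the edges of the rim satisfy $p_e+q_e=0$.

By (R1), an arc $u$ of a rim edge $e$ satisfies
$$
v(1+c_{u^*}/c_u)=s_e+h_e>0.\tag{9}
$$

The *tight digraph* $H$ has the blocks as its vertices. It contains each arc $u$ between distinct blocks with $v(c_u)=0$. It also has a loop at a block for each edge of slack $0$ with both ends in that block.

A directed cycle $C$ of $H$ is *bad* if it has odd length at least $3$ and $v(\pi(C)+\pi(C^*))>0$. All arcs between distinct blocks have nonnegative valuation. Hence this inequality, for any proper cycle $C$ of $H$, forces every arc of $C^*$ to lie in $H$.

A *state* consists of a blossom scaling, a rim for each blossom, and a set $F$ of arcs of $H$. We require that $F$ has in-degree and out-degree at most $1$ at every block and contains no bad cycle. The *deficiency* $k$ of the state is the number of blocks minus $|F|$.

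### 4.2 States of deficiency zero are optimal

**Lemma 5.** For each node $S$ and all $i,j\in S$, there is a set $W(S;i,j)$ of rim arcs inside $S$ with the following properties. It consists of a directed path of even length from $i$ to $j$ and some digons, which are vertex-disjoint and together cover $S$. It has exactly $|S'|-1$ arcs inside every node $S'\subseteq S$. The path is trivial if $i=j$.

*Proof.* Use induction, starting from the empty set for a singleton. Since the rim of $S$ is odd, it contains a path of even length, possibly zero, from the child containing $i$ to the child containing $j$. Pair the remaining children by digons along the rim.

Each child now has an entry vertex and an exit vertex, where $i$ is the first entry and $j$ is the last exit. They coincide for a child on a digon. Insert the corresponding set $W$ in each child. A cover of $S$ by one path and some digons has $|S|-1$ arcs. ∎

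**Lemma 6.** In a state with $k=0$, the matrix $N$ has a cycle cover of cost $-Y$. The cover can be chosen to use every edge with $q_e=0$ that is used by $F$.

*Proof.* The set $F$ is a cycle cover of $H$. If a proper cycle $C$ of $F$ has $v(\alpha(C))>0$, then it is even and its reverse lies in $H$. Replace it by digons on alternate edges. No edge with $q_e=0$ is lost. So we may assume $v(\alpha(C))=0$ for all proper cycles of $F$.

We shall insert rim arcs so that exactly $|S|-1$ inserted arcs lie inside each blossom $S$. Their valuations then sum to $-Y$, by (R1). It suffices to make the cost of each resulting cycle equal to the sum of the valuations of its inserted arcs. This is automatic for inserted digons.

*Cycles of $F$ of length at least two.* In each block on such a cycle, insert the set $W$ from the head of the entering arc to the tail of the leaving arc. A digon of $F$ remains a digon, of cost $0$.

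A proper cycle $C$ becomes a proper cycle $\tilde C$ by the insertion of an even number of rim arcs. By (9), the ratios $\pi(\tilde C^*)/\pi(\tilde C)$ and $\pi(C^*)/\pi(C)$ have the same residue, and this residue is not $-1$. Thus $v(\alpha(\tilde C))=v(\pi(\tilde C))$, as required.

*A loop of $F$ at a block $S$, given by an edge with $q_e=0$.* Here $v(p_e)=0$. Use the arc from $i_e$ to $j_e$ and insert $W(S;j_e,i_e)$. The resulting cycle through $e$ has $\alpha=\pi$, as required.

*Any other loop of $F$, at a block $S$.* Choose a minimal node $S'\subseteq S$ containing both ends of some edge of slack $0$. Choose such an edge $e$, taking it on the rim of $S'$ if possible. If $S'$ is a singleton, then $q_e=0$ and we proceed as in the previous case. Otherwise, by minimality, the ends $i=i_e$ and $j=j_e$ lie in different children of $S'$.

The set $W(S';j,i)$ does not use $e$. Indeed, if $e$ is on the rim of $S'$, the even rim path between its two children goes the other way round.

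Every edge $f$ used by $W(S';j,i)$ has $h_f\ge h_e$ and $s_f>0$. For $f$ inside a child, the second inequality follows from the minimality of $S'$. For $f$ on the rim of $S'$, it follows from (R2) and the choice of $e$.

Let $\pi_0$ be the product of the coefficients along the even path of $W(S';j,i)$. By (9), the product along the reverse path is $\pi_0(1+\eta)$ with $v(\eta)>h_e$. Closing the path with $e$ gives a proper cycle with
$$\alpha=\pi_0\,(p_e+q_e+q_e\eta).$$
Since $s_e=0$ and $v(q_e\eta)>0$, its cost is $v(\pi_0)$.

It remains to cover $S\setminus S'$. The set $W(S;i,i)$ consists of digons, and its $|S'|-1$ arcs inside $S'$ cover $S'\setminus\{i\}$. Its other digons therefore cover $S\setminus S'$. Insert these together with $W(S';j,i)$. Every node contained in $S$ then has the required number of inserted arcs. ∎

The cover in Lemma 6 has cost $\Psi$ in $M$. So it remains to reach a state with $k=0$.

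### 4.3 The algorithm

Start with $\mathcal B=F=\emptyset$, $\sigma_i=1$, $V=0$, and $U$ small enough for (8) to hold.

While $k>0$, regard $H$ as a bipartite graph with a row copy and a column copy of each block. An arc joins the row of its tail to the column of its head. Then $F$ is a matching with $k$ unmatched rows. Search for alternating paths starting at these rows.

**Case 1: there is an augmenting path** $u_1,f_1,u_2,\dots,f_{r-1},u_r$, with $f_i\in F$. Put
$$F_0=F,\qquad F_i=F_{i-1}+u_i-f_i\quad(i<r),\qquad F_r=F_{r-1}+u_r.$$
Each $F_i$ is a matching.

*Augmentation.* If no $F_i$ contains a bad cycle, replace $F$ by $F_r$. This lowers $k$ by one.

*Shrinking.* Otherwise, let $F_i$ be the first to contain a bad cycle $C$. Then $u_i\in C$.

Going round $C$, multiply all rows of each block by a common unit, so that $p_e+q_e=0$ on all edges of $C$ except the last. This is possible because all coefficients on $C$ and $C^*$ are units. It preserves (8), the existing rims and the digraph $H$. It also preserves badness, since the products along a cycle of $H$ and along its reverse are multiplied by the same unit. As $C$ is odd and bad, its last edge has positive slack.

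Add the union $S$ of the blocks of $C$ to $\mathcal B$, with $y_S=0$ and rim $C$. Replace $F$ by $F_{i-1}\setminus C$.

The set $F_{i-1}$ contains $C-u_i$ and has no arc leaving the tail of $u_i$. So in the new $F$, the block $S$ has at most one entering arc and **no leaving arc**. In particular, no new cycle arises. We obtain a state with the same deficiency.

**Case 2: there is no augmenting path.** Let $R$ and $Q$ be the sets of blocks whose rows, respectively columns, are reachable. The usual properties of alternating paths give:

- $|R|-|Q|=k$;
- every arc of $H$ with tail in $R$ has its head in $Q$;
- an arc of $F$ has its tail in $R$ if and only if its head is in $Q$.

Call a block $S$ an *obstacle* if it is a blossom, $S\in Q\setminus R$ and $y_S=0$.

*Expansion.* If there are obstacles, let $S$ be the one created earliest. Since $S\in Q\setminus R$, it has an entering arc and a leaving arc in $F$, and neither is a loop.

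Remove $S$ from $\mathcal B$. This preserves (8), and both arcs of each edge of its rim now lie in $H$. Add to $F$ the even rim path from the child where $F$ enters to the child where it leaves. Cover the remaining children by rim digons. The deficiency is unchanged.

If $S$ lay on a cycle $C$ of $F$, the lengthened cycle has the same parity. By (9), it also has the same residue of $\pi(C^*)/\pi(C)$. So it is not bad, and we obtain a state.

*Dual step.* If there is no obstacle, put $\chi_S=\mathbf 1_{S\in R}-\mathbf 1_{S\in Q}$ for each block $S$. A dual step of length $\delta$ does three things:

- it multiplies the rows in blocks of $R$ by $\epsilon^{-\delta}$;
- it multiplies the columns in blocks of $Q$ by $\epsilon^{\delta}$;
- it adds $\delta\chi_S$ to $y_S$ for each block $S$ that is a blossom.

Inside such a blossom, $v(p_e)$, $v(q_e)$, $s_e$ and $-h_e$ all change by $-\delta\chi_S$. Hence the rims are preserved. Conditions (8) and $y\ge0$ are preserved provided that
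$$
\begin{aligned}
\delta&\le v(c_u)&&\text{for arcs between distinct blocks, with tail in }R\text{ and head outside }Q,\\
\delta&\le s_e&&\text{for edges inside a block of }R\setminus Q,\\
\delta&\le y_S&&\text{for blossoms }S\in Q\setminus R.
\end{aligned}\tag{10}
$$
All these bounds are positive.

The arcs of $F$ stay in $H$. The products along a cycle of $F$ and along its reverse are multiplied by the same factor, so no bad cycle appears. We obtain a state, and $\Psi$ increases by
$$\delta\sum_S\chi_S\big(|S|-(|S|-1)\big)=k\delta .$$

If (10) gives no finite bound, then $\Psi$ is unbounded, so $\det M=0$ by Lemma 2, and we stop. Otherwise we take the largest $\delta$ allowed.

### 4.4 Termination

**Lemma 7.** Suppose that, in some state, a singleton block $\{i\}$ has no leaving arc in $F$. Perform any sequence of shrinkings, expansions and dual steps, with any lengths allowed by (10). Suppose the last step is a dual step of positive length. Then, in that step, the block containing $i$ belongs to $R$.

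*Proof.* The deficiency $k$ is constant along the sequence. In the initial state, form a set $I\ni i$ by choosing one vertex in each of the $k$ blocks with no leaving arc. Form $J$ in the same way from the blocks with no entering arc. Keep $I$ and $J$ fixed, and consider
$$\Delta=v(\det N[I^c,J^c])+Y.$$
By Lemma 2, $\Delta\ge0$ in every state.

We claim that $\Delta=0$ initially. Pair $I$ with $J$ by $k$ temporary edges, with new indeterminates and with coefficients $p=1$, $q=0$. Condition (8) still holds. Adding these edges to $F$ gives a state of deficiency zero, because a cycle through a temporary edge cannot be bad.

By Lemma 6, the enlarged determinant has a monomial that contains all $k$ new indeterminates and whose coefficient has valuation $-Y$. The coefficient of the product of the new indeterminates is $\pm\det N[I^c,J^c]$. This proves the claim.

Shrinkings and expansions do not change $\Delta$. In a dual step, let $k_R\le k$ be the number of vertices of $I$ in blocks of $R$. Let $k_Q\ge0$ be the number of vertices of $J$ in blocks of $Q$. Then $\Delta$ changes by
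$$
-\delta\sum_S\chi_S|S|+\delta(k_R-k_Q)+\delta\sum_S\chi_S(|S|-1)=\delta\,(k_R-k_Q-k)\le0 .
$$
So $\Delta$ stays equal to $0$. If $\delta>0$, this forces $k_R=k$. ∎

Call the part of the run between two successive augmentations a *phase*, and likewise the part before the first augmentation or after the last.

**Lemma 8.** A blossom is never expanded in the phase in which it was created.

*Proof.* Consider the first time this is about to happen. We always expand the earliest obstacle, so all the current obstacles $S_1,\dots,S_r$ were created in this phase. Each has been a block ever since its creation. Otherwise a larger blossom, also created in this phase, would already have been expanded.

Let $S_r$ be the most recent obstacle, and consider the state just after its creation. From then on, the rows of each $S_\nu$ are only ever multiplied by a common factor, and so are its columns.

Starting from the scaled matrix of that state, form a new matrix of the form (2) by contracting each $S_\nu$ to one vertex. An edge inside $S_\nu$ becomes a loop with coefficient $p_e+q_e$. Forget all blossoms contained in the $S_\nu$. That state and all later ones induce states of the new matrix with the same $H$ and $F$. Each step induces a step of the same kind, whose length, for a dual step, is still allowed by (10).

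In the first induced state, $S_r$ is a singleton block with no leaving arc. In the last, there is no obstacle, so a dual step of positive length is allowed. Lemma 7 gives $S_r\in R$. This contradicts the fact that $S_r$ is an obstacle. ∎

*Proof of Proposition 4.* There are at most $n$ augmentations, and $\mathcal B$ always has fewer than $n/2$ members. By Lemma 8, a phase has fewer than $n/2$ expansions and fewer than $n/2$ shrinkings.

A dual step preserves the arcs of $H$ from $R$ to $Q$, so every reachable row or column stays reachable. If another dual step follows immediately, then $Q$ has grown. Otherwise $R$ and $Q$ would both be unchanged, and the bound attained in (10) would give either an obstacle or an arc of $H$ from $R$ to a block outside $Q$. So at most $n+1$ dual steps occur in a row.

In total there are $O(n^3)$ steps. Each search and update takes $O(n+|\mathcal E|)$ operations. Testing the sets $F_i$ for bad cycles takes $O(n^2)$ further operations, and this occurs $O(n^2)$ times. The algorithm either detects $\det M=0$ or reaches $k=0$. In the second case, Lemma 6 constructs the cover. ∎

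## 5. Proof of Theorem 1

**(a)** By (3) and Lemma 3, every scaling has $\Psi\le\Phi(\gamma)$. Proposition 4 gives a scaling with equality. By (6), $\det b$ is zero if $\Psi<\Phi(\gamma)$. If $\Psi=\Phi(\gamma)$, it is the nonzero polynomial
$$f_\gamma(t;X)=\overline{\epsilon^{-\Phi(\gamma)}\det M}.$$

**(b)** The difference $\epsilon^{-\Phi(\gamma)}\det M-f_\gamma$ is a finite sum of positive powers of $\epsilon$ times polynomials in $t$ and $X$. Hence, coefficientwise in $X$,
$$
\epsilon^{-\Phi(\gamma)}\det\mathcal A_\epsilon(\epsilon^\gamma X)\longrightarrow f_\gamma(a;X)=\det b(a;X).\tag{11}
$$
The limit is nonzero by hypothesis. By Hurwitz's theorem, each of its roots attracts as many roots of the left side as its multiplicity. All other roots leave every bounded set. This is (b).

**(c)** For $D_k\ne0$, let $d_k(t)$ be the coefficient of $\epsilon^{v(D_k)}$ in $D_k$. Let $\Omega$ be the set where no $d_k$ vanishes. We have
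$$f_\gamma=\sum_{k:\ v(D_k)+k\gamma=\Phi(\gamma)}d_k(t)X^k.$$
By (3), the least and greatest $k$ in this sum are $\Phi'(\gamma^+)$ and $\Phi'(\gamma^-)$. This gives regularity and the two formulas.

Let $k_0$ and $k_1$ be the least and greatest $k$ with $D_k\neq0$. The multiplicities of the corners sum to $k_1-k_0$. A regular realization has at most $k_1-k_0$ nonzero eigenvalues, so all of them are accounted for.

For $x\in(\mathbb C^*)^n$, the substitution $t_e\mapsto x_{i_e}x_{j_e}t_e$ replaces $\mathcal A$ by $\operatorname{diag}(x)\,\mathcal A\,\operatorname{diag}(x)$. It multiplies every $d_k$ by $\prod_ix_i^2$, so it preserves $\Omega$.

The products $x_{i_e}x_{j_e}$, $e\in\mathcal E_0$, can be given any nonzero values. Indeed, in each component, give a root the value $\xi$ and solve along a spanning tree. An edge closing an odd cycle then only prescribes $\xi^2$, and that equation is solvable.

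Starting from a point of $\Omega$ with nonzero coordinates, we can therefore reach a point of $\Omega$ with the prescribed coordinates on $\mathcal E_0$. So $\Omega$ meets the corresponding affine subspace in a nonempty Zariski open set.

**(d)** If such a realization exists, (11) gives $f_\gamma(a;\lambda)=0$.

Conversely, suppose $f_\gamma(a;\lambda)=0$. Since $f_\gamma\ne0$, we can choose $(a',\lambda')$ with $f_\gamma(a+a';\lambda+\lambda')\neq0$. The polynomials
$$s\longmapsto\epsilon^{-\Phi(\gamma)}\det\mathcal A\big(a+sa';\ \epsilon,\ \epsilon^\gamma(\lambda+s\lambda')\big)$$
converge coefficientwise to a nonzero polynomial that vanishes at $0$. By Hurwitz's theorem, they have roots $s(\epsilon)\to0$. Take $t(\epsilon)=a+s(\epsilon)a'$ and $\mathcal L_\epsilon=\epsilon^\gamma(\lambda+s(\epsilon)\lambda')$.

**(e)** The first claim is Proposition 4.

Now take edges of the types in the table, and a rational $\gamma$. Every scaling factor in the algorithm is a signed monomial $\pm\epsilon^wX^k$ with $k\in\mathbb Z$, so every coefficient has at most two terms. A step creates no new denominators. It multiplies the largest absolute value of the exponents and of the $y_S$ by at most $O(n)$. As there are $O(n^3)$ steps, one run takes polynomial time.

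To find all the corners, we use the method of Eisner and Severance [7]. A run at $\gamma$ gives an optimal cover. Let $k$ be the degree in $X$ of the lowest-order term in $\epsilon$ of $\prod_C\alpha(C)$, computed in $M$. It is the sum of the corresponding degrees of the factors. Then $v(D_k)+k\gamma=\Phi(\gamma)$, so we obtain one of the lines in (3) that touches $\Phi$ at $\gamma$.

If all $|w|\le w_0$, then all corners lie in $[-2nw_0,2nw_0]$. Start with the lines obtained at $\pm(2nw_0+1)$. If they coincide, there is no corner.

Given two distinct touching lines, evaluate $\Phi$ at their intersection. If $\Phi$ agrees with them there, then by concavity it equals their minimum between their points of contact. Otherwise we get a line of strictly intermediate slope, and we recurse on both sides.

The slopes are integers in $[0,nd]$, so $O(nd+1)$ runs suffice. Every intersection used is that of two lines in (3), and so has polynomial bit size. ∎

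## References

1. M. Akian, R. Bapat, S. Gaubert, Perturbation of eigenvalues of matrix pencils and the optimal assignment problem, *C. R. Acad. Sci. Paris, Ser. I* 339 (2004), 103–108.
2. M. Akian, R. Bapat, S. Gaubert, Non-archimedean valuations of eigenvalues of matrix polynomials, *Linear Algebra Appl.* 498 (2016), 592–627.
3. G. Cornuéjols, D. Hartvigsen, W. Pulleyblank, Packing subgraphs in a graph, *Oper. Res. Lett.* 1 (1982), 139–143.
4. W. H. Cunningham, J. F. Geelen, The optimal path-matching problem, *Combinatorica* 17 (1997), 315–337.
5. F. De Terán, C. Mehl, V. Mehrmann, Low rank perturbation of regular matrix pencils with symmetry structures, arXiv:1902.00444.
6. J. Edmonds, Maximum matching and a polyhedron with 0,1-vertices, *J. Res. Nat. Bur. Standards* 69B (1965), 125–130.
7. M. J. Eisner, D. G. Severance, Mathematical techniques for efficient record segmentation in large shared databases, *J. ACM* 23 (1976), 619–635.
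8. T. Király, M. Makai, On polyhedra related to even factors, *IPCO 2004*, LNCS 3064, 416–430.
9. D. Kressner, M. J. Peláez, J. Moro, Structured Hölder condition numbers for multiple eigenvalues, *SIAM J. Matrix Anal. Appl.* 31 (2009), 175–201.
10. K. Murota, Computing Puiseux-series solutions to determinantal equations via combinatorial relaxation, *SIAM J. Comput.* 19 (1990), 1132–1161.
11. K. Murota, Computing the degree of determinants via combinatorial relaxation, *SIAM J. Comput.* 24 (1995), 765–796.
12. G. Pap, Combinatorial algorithms for matchings, even factors and square-free 2-factors, *Math. Program.* 110 (2007), 57–69.
13. G. Pap, Weighted restricted 2-matching, *Math. Program.* 119 (2009), 305–329.
14. K. Takazawa, A weighted even factor algorithm, *Math. Program.* 115 (2008), 223–237.
15. K. Takazawa, Excluded $t$-factors in bipartite graphs: unified framework for nonbipartite matchings, restricted 2-matchings, and matroids, arXiv:1708.00582.
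16. W. T. Tutte, The factorization of linear graphs, *J. London Math. Soc.* 22 (1947), 107–111.
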